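\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Bin}{Bin}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\sN}{\mathsf N}
\newcommand{\sE}{\mathsf E}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{A Uniform Local Limit Theorem for $q,t$-Catalan Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
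Cavey proved that for fixed $n$ the rescaled higher $q,t$-Catalan numbers converge weakly to the $q,t$-Catalan measure $\mu_n$. We show that the density of $\mu_n$ approximates the individual coefficients. This holds for all rational $q,t$-Catalan numbers $C_{r,n}(q,t)$, uniformly over the whole range $5\le n<r$ as $r\to\infty$. For fixed $n$ we find the exact order of the error. As $n\to\infty$ the rescaled densities converge to the joint density of two functionals of the Brownian excursion, which gives asymptotics for the coefficients of the ordinary $q,t$-Catalan numbers.
\end{abstract}

\section{Introduction}

For coprime integers $r>n$, the rational $q,t$-Catalan number is a weighted sum over the lattice paths from $(0,0)$ to $(r,n)$ that stay above the diagonal,
\[ C_{r,n}(q,t)=\sum_D q^{\dinv(D)}t^{\area(D)}=\sum_{(i,j)\in\Z^2}c_{r,n}(i,j)\,q^it^j \]
(see \cite{GM,ALW} and Section \ref{sec:rational}). The number of paths is $\Cat_{r,n}=\frac1{r+n}\binom{r+n}{n}$. The case $r=mn+1$ gives the higher $q,t$-Catalan numbers $C^{(m)}_n(q,t)$ of \cite{GH,L}, and $r=n+1$ gives the ordinary ones, $C_n(q,t)$.

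Cavey \cite{C} defined the \emph{$q,t$-Catalan measure} $\mu_n$ as the pushforward of Lebesgue measure on the polytope
\[ A_n=\{(a_0,\dots,a_{n-1})\mid a_0=0,\ 0\le a_{i+1}\le a_i+1\} \]
under the map
\[ \Psi(\mathbf a)=\Big(\sum_{i<j}\max\{1-|a_i-a_j|,0\},\ \sum_i a_i\Big). \]
Its total mass is $V_n=n^{n-2}/(n-1)!$, and for $n\ge3$ it has a piecewise polynomial density $f_n$. The main theorem of \cite{C} states that, for fixed $n$,
\[ m^{1-n}\sum_{u\in\Z^2}c_{mn+1,n}(u)\,\delta_{u/m}\longrightarrow\mu_n\quad\text{weakly as }m\to\infty. \]
This says nothing about any single coefficient, or about growing $n$. Our first theorem, proved in Section \ref{sec:fixed}, treats the coefficients.

\begin{theorem}\label{thm:fixed}
Fix $n\ge5$. Then $f_n$ can be taken to be Lipschitz on $\R^2$. For $r>n$ coprime to $n$ and $M=r/n$,
\[ \sup_{u\in\Z^2}\big|c_{r,n}(u)-M^{n-3}f_n(u/M)\big|=O_n(M^{n-4}). \]
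The left side is at least a positive constant times $M^{n-4}$ for all large $r$.
\end{theorem}

For $C_n^{(m)}$ one may replace $M=m+\frac1n$ by $m$ in the estimate, and summing it against a test function recovers Cavey's theorem for $n\ge5$. There is no continuous density for smaller $n$: $f_3$ is piecewise constant, and $f_4$ jumps across the segment from $(3,1)$ to $(1,3)$ \cite{C}.

Our main result removes the assumption that $n$ is fixed. Put
\[ \sigma=\sqrt{rn(r+n)},\qquad g_n(x)=\frac{n^3}{V_n}f_n(n^{3/2}x), \]
so that $g_n$ is a probability density. Let $\mathbf e$ be a standard Brownian excursion on $[0,1]$, and let $L^x$ be its occupation density (total local time) at level $x$.

\begin{theorem}\label{thm:main}
With the first supremum taken over all $n$ coprime to $r$ with $5\le n<r$,
\[ \lim_{r\to\infty}\ \sup_n\ \sup_{u\in\Z^2}\left|\sigma^2\,\frac{c_{r,n}(u)}{\Cat_{r,n}}-g_n(u/\sigma)\right|=0. \]
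Moreover, $g_n$ converges uniformly on $\R^2$ as $n\to\infty$. The limit $g_\infty$ is smooth, and it is the density of
\[ \Big(\frac12\int_0^\infty (L^x)^2\,dx,\ \int_0^1\mathbf e(s)\,ds\Big). \]
\end{theorem}

Thus $\mu_n$ describes the coefficients of $C^{(m)}_n(q,t)$ as soon as $m+n\to\infty$, however $m$ and $n\ge5$ are related. The case $m=1$ reads as follows.

\begin{corollary}\label{cor:classical}
As $n\to\infty$, uniformly in $(i,j)\in\Z^2$, the coefficient of $q^it^j$ in $C_n(q,t)$ is
\[ \frac{4^n}{2\sqrt\pi\,n^{9/2}}\left(g_\infty\Big(\frac{i}{\sqrt{2n^3}},\frac{j}{\sqrt{2n^3}}\Big)+o(1)\right). \]
\end{corollary}

In Section \ref{sec:hilb} we also deduce that $g_\infty$ is symmetric and log-concave.

For area alone, the weak limit for ordinary Dyck paths is classical (see Tak\'acs \cite{T}). Denisov, Kolb and Wachtel \cite{DKW} proved a local limit theorem for the area of excursions with a fixed step distribution. Lee, Li and Loehr \cite{LLL} studied a different limit, in which extreme coefficients of $C_n^{(m)}$ stabilize. The two functionals in Theorem \ref{thm:main} are known to have the same law \cite{CSY}, and Gorin and Shkolnikov \cite{GS} found that their difference is Gaussian. We know of no earlier local limit theorem for the pair $(\dinv,\area)$.

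The proof combines two estimates. The first is a Lipschitz bound on the coefficients for $r\ge n^6$, with a constant polynomial in $n$ (Proposition \ref{prop:lip}). It starts from the piecewise linearity of the statistics, which is due to Johnson \cite{J}. Individual linear pieces produce discontinuities and parity oscillations, and the work lies in showing that these do not survive in the sum. The second is a bound on $C_{r,n}$ on the whole torus $|q|=|t|=1$ (Proposition \ref{prop:fourier}). It uses the quadratic nature of dinv (compare Huang \cite{Hu}) through a form of Weyl differencing.

We do not obtain a rate of convergence that is uniform in $n$. Both estimates use Mellit's theorem that $C_{r,n}$ is symmetric, so they give no new proof of symmetry. For $C_n(q,t)$, bijective proofs were recently found by Hawkes \cite{Ha} and by Baek, Hwang, La and Yang \cite{BHLY}.

\section{Rational $q,t$-Catalan Numbers}\label{sec:rational}

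Throughout, $r>n\ge5$ are coprime, and
\[ R=r+n,\qquad M=r/n,\qquad p=n/R,\qquad c=c_{r,n},\qquad \bar c=c/\Cat_{r,n}. \]
The letters $K$ and $\kappa$ denote positive absolute constants that may change from line to line. Implied constants are absolute unless we write $O_n$.

Let $w=w_0\cdots w_{T-1}$ be a word in the steps $\sN$ and $\sE$. Its \emph{heights} are $h_0=0$ and $h_{k+1}=h_k+r$ or $h_k-n$, according as $w_k=\sN$ or $\sE$. Since $h_k\equiv kr\pmod R$, any $R$ consecutive heights are distinct modulo $R$. The word is \emph{balanced} if it has $n$ letters $\sN$ and $r$ letters $\sE$. It is a \emph{Dyck path} if in addition all heights are nonnegative. A balanced word has $R$ distinct rotations, exactly one of which is a Dyck path.

An east step $w_a$ and a north step $w_b$ \emph{overlap} if $0<h_a-h_b<R$. Let $\cro(w)$ be the number of overlapping pairs, and let $\ov(w)$ be the number with $a<b$. For a balanced word, let $\ell_0,\dots,\ell_{n-1}$ be the starting heights of the north steps, so that $\ell_i\equiv ir\pmod n$. The statistics of a Dyck path are
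\[ \area(D)=\sum_i\lfloor \ell_i/n\rfloor,\qquad \dinv(D)=\ov(D). \]
The second is the usual count of cells above $D$ with $\frac{\mathrm{arm}}{\mathrm{leg}+1}<\frac rn<\frac{\mathrm{arm}+1}{\mathrm{leg}}$.

We extend both statistics to balanced words by rotation invariance. Then $\bar c$ is the law of $(\dinv,\area)$ on a uniform balanced word, and
\begin{equation}\label{eq:area}
\area(w)=\frac1n\sum_i\ell_i-\min_k h_k-\frac{n-1}2.
\end{equation}

\begin{lemma}\label{lem:dinv}
If $w$ has length $T\le R$, then $|\cro(w)-2\ov(w)|\le T$. If $w$ is balanced, then
\[ \dinv(w)=\tfrac12\big(\cro(w)-R+1\big)=\ov(w)-\#\{k\mid h_k<0\}. \]
\end{lemma}

\begin{proof}
For $a<b$, consider $\one[h_{a+1}>h_{b+1}]-\one[h_a>h_b]$. It equals $1$ if $w_aw_b=\sN\sE$ is an overlapping pair, $-1$ if $w_aw_b=\sE\sN$ is an overlapping pair, and $0$ otherwise. The sum over $0\le a<b<T$ telescopes, giving
\[ \cro(w)-2\ov(w)=\#\{0<k<T\mid h_k>h_T\}-\#\{0<k<T\mid h_k<0\}. \]
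For a balanced word the right side is $R-1-2\#\{k\mid h_k<0\}$. This proves the formula for Dyck paths. It follows for all balanced words because $\cro$ is rotation invariant.
\end{proof}

We will use the following consequence of the rational shuffle theorem.

\begin{theorem}[Mellit \cite{M}]\label{thm:sym}
For all coprime $r$ and $n$, $C_{r,n}(q,t)=C_{r,n}(t,q)$.
\end{theorem}

\section{The Coefficients as $r\to\infty$}\label{sec:fixed}

\subsection{Alcoves of the Area Polytope}

The hyperplanes $a_i-a_j\in\Z$ cut $A_n$ into open simplices, called \emph{alcoves}. Each is unimodular, so there are $(n-1)!\,V_n=n^{n-2}$ of them. Let $\Delta$ be an alcove and $\mathbf a\in\Delta$. The vertex $\mathbf a^{(k)}$ of $\Delta$, for $0\le k<n$, is obtained by rounding up the $k$ coordinates of $\mathbf a$ with the largest fractional parts and rounding down the others. The map $\Psi$ is affine on $\Delta$. Put $v_k=\Psi(\mathbf a^{(k)})\in\Z^2$, and note that $|v_k|\le n^2$.

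Sort the coordinates of $\mathbf a$ as $0=b_0<b_1<\dots<b_{n-1}$. Consecutive terms differ by less than $1$. Let $d_j^+$ and $d_j^-$ be the numbers of coordinates in $(b_j,b_j+1)$ and $(b_j-1,b_j)$, and put $\delta_j=d_j^+-d_j^-$. Differentiating $\Psi$ shows that the vectors $v_1-v_0,\dots,v_{n-1}-v_{n-2}$ are the vectors $(\delta_j,1)$ with $j\ge1$, in order of decreasing fractional part of $b_j$. Let $\Lambda\subseteq\Z^2$ be the lattice that they generate.

We have
\begin{equation}\label{eq:delta}
1\le\delta_0=d_0^+\le n-1,\qquad \delta_{n-1}\le-1,\qquad \sum_{j=0}^{n-1}\delta_j=0,\qquad \delta_j-\delta_{j+1}\le2.
\end{equation}
Indeed, $2-(\delta_j-\delta_{j+1})$ is the number of coordinates in $(b_j+1,b_{j+1}+1)\cup(b_j-1,b_{j+1}-1)$. When this number is zero we call $b_j$ and $b_{j+1}$ \emph{twins}. We call $\Delta$ \emph{odd} if $\delta_1,\dots,\delta_{n-1}$ are all odd.

\begin{lemma}\label{lem:alcove}
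\begin{enumerate}
\item[(a)] There is $j\ge1$ with $\delta_j-\delta_{j+1}\in\{1,2\}$. Hence $\Lambda=\{(x,y)\mid x+y\text{ even}\}$ if $\Delta$ is odd, and $\Lambda$ is $\Z^2$ or $2\Z\times\Z$ otherwise.
\item[(b)] If $n-1$ of the points $v_k$ lie on a line, then the line has direction $(0,1)$ and $\Delta$ is not odd.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:delta}, $\delta_1\ge\delta_0-2\ge-1\ge\delta_{n-1}$. If $\delta_1,\dots,\delta_{n-1}$ had no descent, they would all be $-1$ and $\delta_0$ would be $1$. This forces $n=2$.

(b) Suppose all the points except $v_k$ are on the line. Two of them are consecutive, so the line has direction $(\delta,1)$, where $\delta=\delta_j$ for some $j\ge1$. It suffices to show $\delta=0$, so assume otherwise.

If $0<k<n-1$, then $v_0$ and $v_{n-1}$ are on the line, so $(n-1)\delta=-\delta_0$ and $\delta_0=n-1$. All coordinates then lie in $[0,1)$, and the numbers $\delta_j=n-1-2j$ are distinct. But at least $n-3\ge2$ of them equal $\delta$, a contradiction.

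If $k\in\{0,n-1\}$, then $\delta_j=\delta$ for all $j\ge1$ except possibly one index $j^*$, and $b_{j^*}$ has the largest or the smallest nonzero fractional part. Also $\delta_{j^*}=-\delta_0-(n-2)\delta$. Each of the following cases is impossible.
\begin{itemize}
\item $\delta>0$. Then $j^*=n-1$ and $\delta_{n-2}-\delta_{n-1}=(n-1)\delta+\delta_0>2$.
\item $\delta<0$ and $j^*\neq1$. Then $\delta=\delta_1\ge\delta_0-2$ gives $\delta=-1$, $\delta_0=1$ and $\delta_{j^*}=n-3>0$. So $j^*<n-1$ and $\delta_{j^*}-\delta_{j^*+1}=n-2>2$.
\item $\delta<0$ and $j^*=1$. The inequalities $\delta_0-\delta_1\le2$ and $\delta_1-\delta_2\le2$ read
\[ 2\delta_0-(n-2)|\delta|\le2,\qquad (n-1)|\delta|-\delta_0\le2. \]
They force $n|\delta|\le6$, so $\delta=-1$, $n\in\{5,6\}$, $\delta_0=n-3$ and $\delta_1=1$. If $n=5$, then $d_0^+=d_1^+=2$, so $b_1<b_2<1<b_3<1+b_1$. The fractional part of $b_1$ is then not extreme. If $n=6$, then $b_3<1$ and $d_2^+=d_2^--1=1$. Hence $b_4>b_2+1$, so $d_4^-=1$ and $d_4^+=0$, contrary to $b_5-b_4<1$.\qedhere
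\end{itemize}
\end{proof}

\subsection{Dyck Paths in an Alcove}

Put $\mathbf v_k=(1,v_k)\in\Z^3$. For $\mathbf x\in\Z^3$, let $P_\Delta(\mathbf x)$ be the number of $y\in\N^n$ with $\sum y_k\mathbf v_k=\mathbf x$, where $0\in\N$.

\begin{lemma}\label{lem:decomp}
Let $M\ge n$. There are integers $m_\Delta\in[M-n,M]$ and vectors $u_\Delta\in\Z^2$ of size $O(n^3)$ such that
\[ c(u)=\sum_\Delta P_\Delta(m_\Delta,u-u_\Delta). \]
There is also an involution $\Delta\mapsto\Delta'$ of the odd alcoves such that $\Delta$ and $\Delta'$ have the same points $v_k$, while $u_\Delta+m_\Delta v_0$ and $u_{\Delta'}+m_{\Delta'}v_0$ lie in different cosets of $\Lambda$.
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the set of $\ell\in\Z^n$ with $\ell_0=0$ and $\ell_i\equiv ir\pmod n$. Dyck paths correspond to the points of $\mathcal L\cap rA_n$. Assign the path $\ell$ to the alcove that contains $\ell/r-\varepsilon(0,1,\dots,n-1)$ for small $\varepsilon>0$. This point lies inside $A_n$, because $\ell_i>0$ for $i\ge1$.

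Fix $\Delta$ and write $\ell=\sum\gamma_k\mathbf a^{(k)}$ with $\sum\gamma_k=r$. By unimodularity, $\ell\in\mathcal L$ exactly when each $\gamma_k$ is an integer in a prescribed class modulo $n$. Such an $\ell$ is a path assigned to $\Delta$ exactly when each $\gamma_k$ is at least a prescribed number, $0$ or $1$. So we can write $\gamma_k=\rho_k+ny_k$ with fixed $0\le\rho_k\le n$. This identifies $\mathcal L$ with the set of $y\in\Z^n$ of sum $m_\Delta=(r-\sum\rho_k)/n$, and the paths assigned to $\Delta$ with those $y$ in $\N^n$.

We next compute dinv. Put $\ell_n=0$ and $F(z)=\max\{\lfloor z/n\rfloor,0\}$. The east steps that follow the $i$th north step start at heights $\ell_{i+1}+n,\ell_{i+1}+2n,\dots,\ell_i+r$. So the number of east steps starting at height at most $z$ is $\sum_i\big(F(z-\ell_i)-F(z-\ell_i-r)\big)$. Counting those that start in $(\ell_j,\ell_j+R]$ and summing over $j$, we get
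\begin{equation}\label{eq:cr}
\cro=\sum_{i,j=0}^{n-1}\left[\Big(\Big\lfloor\frac{d+r}n\Big\rfloor+1\Big)\one_{d\ge-r}-\Big(2\Big\lfloor\frac dn\Big\rfloor+1\Big)\one_{d\ge0}+\Big\lfloor\frac{d-r}n\Big\rfloor\one_{d>r}\right],
\end{equation}
where $d=\ell_j-\ell_i$. On a Dyck path, $d=0$ only if $j=i$, and $d=\pm r$ only if $j=i\pm1$. By our choice of perturbation, the indicators in \eqref{eq:cr} are therefore constant on the paths assigned to $\Delta$. The floors are affine on $\mathcal L$, since $d$ is constant modulo $n$.

Freezing the indicators and using Lemma \ref{lem:dinv} and \eqref{eq:area}, we obtain an affine map $\Psi_\Delta$ on $\mathcal L$ that equals $(\dinv,\area)$ on the paths assigned to $\Delta$. If the floors and the added $1$'s are dropped, the summand in \eqref{eq:cr} becomes $\frac1n\max\{r-|d|,0\}$. Hence $\Psi_\Delta$ differs by a constant of size $O(n^2)$ from the affine extension of $M\Psi(\ell/r)=\frac1n\sum\gamma_kv_k$. This gives
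\[ \Psi_\Delta(\ell)=u_\Delta+\sum_k y_kv_k,\qquad u_\Delta=O(n^3). \]
The vector $u_\Delta$ is integral because $m_\Delta\ge0$, so that some path is assigned to $\Delta$. The formula for $c$ follows, and $\Psi_\Delta(\mathcal L)=u_\Delta+m_\Delta v_0+\Lambda$.

Now let $\Delta$ be odd. By Lemma \ref{lem:alcove}(a) there are twins $b_j,b_{j+1}$ with $j\ge1$. Take the smallest such $j$, say $b_j=a_i$ and $b_{j+1}=a_{i'}$, and let $\Delta'$ be the image of $\Delta$ under the transposition of these two coordinates. The transposition changes the sign of $a_{i'}-a_i\in(0,1)$, and it does not move any other difference of coordinates across $0$ or $\pm1$. So $\Delta'\subseteq A_n$. The sorted coordinates and the points $v_k$ are unchanged, so $\Delta\mapsto\Delta'$ is an involution.

The frozen versions of \eqref{eq:cr} for $\Delta$ and $\Delta'$ differ only in the middle terms for $(i,i')$ and $(i',i)$. With $d=\ell_{i'}-\ell_i$, these contribute $-(2\lfloor d/n\rfloor+1)$ for $\Delta$. For $\Delta'$ they contribute $-(2\lfloor -d/n\rfloor+1)=2\lfloor d/n\rfloor+1$, since $n\nmid d$. Thus $\Psi_{\Delta'}-\Psi_\Delta=(2\lfloor d/n\rfloor+1,\,0)$, which is not in $\Lambda$.
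\end{proof}

\subsection{A Lipschitz Estimate}

\begin{proposition}\label{prop:lip}
If $M\ge n^5$, then $|\bar c(u)-\bar c(u')|\le Kn^7M^{-3}|u-u'|$ for all $u,u'\in\Z^2$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:sym} it suffices to compare $c(u+(0,1))$ with $c(u)$. Put $\Delta'=\Delta$ when $\Delta$ is not odd. Lemma \ref{lem:decomp} gives
\[ c(u+(0,1))-c(u)=\sum_\Delta\big(P_\Delta(\mathbf x)-P_\Delta(\mathbf x')\big), \]
where $\mathbf x=(m_\Delta,u+(0,1)-u_\Delta)$ and $\mathbf x'=(m_{\Delta'},u-u_{\Delta'})$.

We have $\mathbf x-\mathbf x'=(m_\Delta-m_{\Delta'})\mathbf v_0+(0,\lambda)$ with $\lambda=O(n^3)$, and $\lambda\in\Lambda$. Indeed, if $\Delta$ is not odd then $\lambda=(0,1)$, and if $\Delta$ is odd we use the last assertion of Lemma \ref{lem:decomp}.

By Lemma \ref{lem:alcove}(a), $(2,0)$ is an integer combination of the vectors $(\delta_j,1)$ with coefficients of total size $O(1)$. If $\Lambda=\Z^2$, then $(1,0)$ is such a combination with total size $O(n)$. Write $\lambda=\lambda_2(\delta_1,1)+(\lambda_1-\lambda_2\delta_1,0)$. It follows that
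\[ \mathbf x-\mathbf x'=\sum_k z_k\mathbf v_k,\qquad z_k\in\Z,\qquad \sum_k|z_k|=O(n^4). \]

Suppose that the points $v_l$ with $l\ne k$ are collinear. By Lemma \ref{lem:alcove}(b) they have a common first coordinate $\alpha$, and $\mathbf x-\mathbf x'=(0,0,1)$. The point $v_k$ is off their line, since $\Lambda$ has rank $2$. Applying the functional $(x_0,x_1,x_2)\mapsto x_1-\alpha x_0$ shows that $z_k=0$.

So if $z_k\neq0$, three of the vectors $\mathbf v_l$ with $l\neq k$ are linearly independent. For any $\mathbf z\in\Z^3$, the difference $P_\Delta(\mathbf z)-P_\Delta(\mathbf z-\mathbf v_k)$ counts the solutions $y$ with $y_k=0$. Such a solution is determined by $n-4$ of its coordinates, and their sum is at most the first coordinate of $\mathbf z$. Walking from $\mathbf x'$ to $\mathbf x$ in $O(n^4)$ steps $\pm\mathbf v_k$, and using $M\ge n^5$, we find
\[ |P_\Delta(\mathbf x)-P_\Delta(\mathbf x')|\le Kn^4\,\frac{(M+Kn^4)^{n-4}}{(n-4)!}\le Kn^4\,\frac{M^{n-4}}{(n-4)!}. \]
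Now sum over the $n^{n-2}$ alcoves and divide by
\begin{equation}\label{eq:cat}
\Cat_{r,n}=V_nM^{n-1}\prod_{k=1}^{n-1}\Big(1+\frac kr\Big)\ge\frac{n^{n-2}M^{n-1}}{(n-1)!}.\qedhere
\end{equation}
\end{proof}

\subsection{The Limit for Fixed $n$}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Let $\mathcal T_\Delta$ be the density of the pushforward of Lebesgue measure on $\R_{\ge0}^n$ under $y\mapsto\sum y_k\mathbf v_k$. It is homogeneous of degree $n-3$, and $f_n=\sum_\Delta\mathcal T_\Delta(1,\cdot)$ almost everywhere. Call a line a \emph{wall} if it joins two of the points $v_k$ of some alcove. Each $\mathcal T_\Delta(1,\cdot)$ is a polynomial on each component of the complement of the walls.

Let $\iota=[\Z^2:\Lambda]$ and $\mathbf x=(x_0,x)=O_n(M)$. The fiber over $\mathbf x$ is a convex set of diameter $O_n(M)$ in an affine space of dimension $n-3$. Comparing its number of lattice points with its volume gives
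\[ P_\Delta(\mathbf x)=\iota\,\one[x-x_0v_0\in\Lambda]\,\mathcal T_\Delta(\mathbf x)+O_n(M^{n-4}). \]

Both terms in the theorem vanish unless $u=O_n(M)$, so we assume this. Call $u$ \emph{generic} if the distance from $u/M$ to every wall exceeds $K_n/M$, for a large constant $K_n$. For generic $u$ and $u'\in u+\{0,1\}^2$,
\[ \mathcal T_\Delta(m_\Delta,u'-u_\Delta)=M^{n-3}\mathcal T_\Delta(1,u/M)+O_n(M^{n-4}). \]
Since $\Lambda\supseteq2\Z^2$, each coset of $\Lambda$ contains exactly $4/\iota$ of the four points $u'$. By Lemma \ref{lem:decomp}, the average of the four values $c(u')$ is $M^{n-3}f_n(u/M)+O_n(M^{n-4})$. By Proposition \ref{prop:lip}, the same holds for $c(u)$.

Letting $r\to\infty$ in Proposition \ref{prop:lip} now shows that $f_n$, restricted to the complement of the walls, is Lipschitz. So it has a Lipschitz extension to $\R^2$. Every lattice point is within $O_n(1)$ of a generic one, and the estimate extends to all $u$.

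For the lower bound, the midpoint rule gives
\[ \sum_uM^{n-3}f_n(u/M)=V_nM^{n-1}+O_n(M^{n-3}), \]
because $f_n$ is Lipschitz and only $O_n(M)$ relevant grid cells meet a wall. By \eqref{eq:cat}, $\sum_uc(u)$ exceeds this by $\frac{n-1}2V_nM^{n-2}+O_n(M^{n-3})$. Only $O_n(M^2)$ terms are nonzero, so one of the errors has order at least $M^{n-4}$.
\end{proof}

\section{The Coefficients as $n\to\infty$}

Let $\PP$ be the law under which letters are independent and equal $\sN$ with probability $p<\frac12$. The heights then form a centered random walk. For words of length $T$ put $\tau=\sqrt{p(1-p)T}$, so that $h_T$ has standard deviation $R\tau$. Note that $T\tau=\sigma(T/R)^{3/2}$.

We use two standard consequences of Stirling's formula, both uniform in $p\le\frac12$. One is the local limit theorem for $\Bin(k,p)$ as $pk\to\infty$. The other is
\begin{equation}\label{eq:bin}
\max_j\PP(\Bin(k,p)=j)\le K(1+pk)^{-1/2}.
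\end{equation}
Since $\PP(\Bin(R,p)=n)\ge\kappa n^{-1/2}$, the bound \eqref{eq:bin} has the following consequence.
\begin{itemize}
\item[$(*)$] Any $T\le\frac34R$ cyclically consecutive letters of a uniform balanced word have a law with density at most $K$ with respect to $\PP$.
\end{itemize}

\subsection{Area and Dinv as $n\to\infty$}

Let $k_\eta(x)=\eta^{-1}\max\{1-|x|/\eta,0\}$. For a path $\beta$ with a continuous occupation density $L_\beta$, put
\[ Q(\beta)=\int L_\beta(x)^2\,dx,\qquad Q_\eta(\beta)=\iint k_\eta(\beta(s)-\beta(t))\,ds\,dt. \]
The functional $Q_\eta$ is defined and continuous on all continuous paths, and $Q_\eta(\beta)\to Q(\beta)$ as $\eta\to0$. The next lemma adapts the usual second moment argument for self-intersection local times to our varying step distribution.

\begin{lemma}\label{lem:Q}
Consider a sequence of triples $(r,n,T)$ with $T\le R$ and $pT\to\infty$. Let $w$ have length $T$ and law $\PP$, and let $\beta$ interpolate $k/T\mapsto h_k/(R\tau)$ linearly. Then $\beta$ converges in law to a Brownian motion $B$, and for every $\varepsilon>0$,
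\[ \lim_{\eta\to0}\ \limsup\ \PP\Big(\Big|\frac{\ov(w)}{T\tau}-\frac12Q_\eta(\beta)\Big|>\varepsilon\Big)=0. \]
\end{lemma}

\begin{proof}
The increments of $\beta$ are at most $1/\tau\to0$ in size, so the first claim is Donsker's theorem for triangular arrays. For $x\in\R$ put
\[ Z(x)=\frac1{T\tau}\,\#\Big\{a<b\ \Big|\ w_a=\sE,\ w_b=\sN,\ x\tau<\frac{h_a-h_b}R\le x\tau+1\Big\}. \]
Then $Z(0)=\ov(w)/(T\tau)$. The condition on heights prescribes the exact number of letters $\sN$ between positions $a$ and $b$, and this number is $p(b-a)-x\tau+O(1)$. We claim that, uniformly on compact sets,
\begin{equation}\label{eq:gamma}
\EE\,Z(x)Z(x')\longrightarrow\Gamma(x,x'):=\int_{s<t,\ s'<t'}\psi_{s,t,s',t'}(x,x')\,ds\,dt\,ds'\,dt',
\end{equation}
where $\psi_{s,t,s',t'}$ is the density of $(B_s-B_t,B_{s'}-B_{t'})$.

Expand the product as a sum over $(a,b,a',b')$. Suppose first that the indices are distinct, and let $G_1,G_2,G_3$ be the gaps between them after sorting. The four letters are as required with probability $p^2(1-p)^2$. The numbers $S_1,S_2,S_3$ of letters $\sN$ inside the gaps are independent binomials, and the two height conditions prescribe
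\[ (S_1,\,S_3),\qquad (S_1+S_2,\,S_2+S_3),\qquad\text{or}\qquad (S_2,\,S_1+S_2+S_3). \]
In each case, conditioning on a suitable $S_i$ determines the other two. By \eqref{eq:bin}, $\tau^2$ times the probability of the two conditions is at most $K\prod_i(T/G_i)^{1/2}$. When the indices divided by $T$ tend to distinct limits, this quantity tends to $\psi$, by the local and central limit theorems. The bound is integrable and $p^2(1-p)^2T^{-2}\tau^{-4}=T^{-4}$. Dominated convergence therefore gives the limit $\Gamma$, and it also shows that $\Gamma$ is continuous.

If there are three distinct indices, the counts in both gaps are prescribed. These terms contribute at most $KpT\big(\sum_{G\le T}(pG)^{-1/2}\big)^2\le KT^2$ before normalization. The terms with two distinct indices contribute at most $T^2$. Both are $o(T^2\tau^2)$, which proves \eqref{eq:gamma}.

By \eqref{eq:gamma} and the continuity of $\Gamma$,
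\[ \lim_{\eta\to0}\ \limsup\ \EE\Big(Z(0)-\int k_\eta(x)Z(x)\,dx\Big)^2=0. \]
For fixed $\eta$, since $k_\eta$ is Lipschitz,
\[ \int k_\eta(x)Z(x)\,dx=\frac1{(1-p)T\cdot pT}\sum_{\substack{a<b\\ w_aw_b=\sE\sN}}\Big(k_\eta\big(\beta(a/T)-\beta(b/T)\big)+O(\eta^{-2}\tau^{-1})\Big). \]
The first $k$ letters include $pk+h_k/R$ letters $\sN$. So the normalized empirical measures of the positions of $\sN$ and of $\sE$ both converge to Lebesgue measure on $[0,1]$. As $\beta$ is tight, the last display equals $\frac12Q_\eta(\beta)+o(1)$ in probability.
\end{proof}

\begin{proposition}\label{prop:weak}
Along any sequence of pairs $(r,n)$ with $n\to\infty$, the vector $(\dinv,\area)/\sigma$ of a uniform Dyck path converges in law to $\big(\frac12Q(\mathbf e),\int\mathbf e\big)$.
\end{proposition}

\begin{proof}
Take a uniform balanced word. Its height increments are sampled without replacement, their squares sum to $nr^2+rn^2=\sigma^2$, and $r/\sigma\to0$. By \cite[Theorem 24.1]{B}, the path $k/R\mapsto h_k/\sigma$ converges in law to a Brownian bridge $\mathbf b$. As above, the positions of the north steps equidistribute. So \eqref{eq:area} gives $\area/\sigma\to\int\mathbf b-\min\mathbf b$, jointly with the path.

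Cut the word into three nearly equal parts $X_1,X_2,X_3$. Then
\[ \cro(w)=\cro(X_1X_2)+\cro(X_2X_3)+\cro(X_3X_1)-\cro(X_1)-\cro(X_2)-\cro(X_3). \]
The same identity holds for $Q$ and the corresponding arcs of $\mathbf b$. Lemma \ref{lem:Q}, Lemma \ref{lem:dinv} and $(*)$ show that each term on the right, divided by $\sigma$, converges jointly with the path to $Q$ of its arc. Here we use $R/\sigma\to0$. Hence $\dinv/\sigma\to\frac12Q(\mathbf b)$ jointly with the path.

By Vervaat's theorem \cite{V}, rotating $\mathbf b$ to start at its minimum and subtracting that minimum gives a standard excursion. This operation translates the occupation density, and the result follows.
\end{proof}

\subsection{Squares of Words}

A \emph{square} is a set of four words $\{XY,X'Y,XY',X'Y'\}$, where $X\neq X'$ have the same length and the same number of letters $\sN$, and likewise $Y\ne Y'$. Its \emph{twist}, defined up to sign, is
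\[ \tw=\ov(XY)-\ov(X'Y)-\ov(XY')+\ov(X'Y'). \]
The next lemma provides, at every frequency, many squares whose twist is visible at that frequency. For $|\theta|\le\pi$ put $J(\theta)=\min\{(\sigma|\theta|)^{2/3},n\}$.

\begin{lemma}\label{lem:squares}
If $J(\theta)\ge2$, there are an integer $T$ with $1/p\le T\le KR/J(\theta)$ and a family of disjoint squares of words of length $T$ with the following properties. The union of the squares has $\PP$-probability at least $\kappa$. Each square satisfies $\cos(\theta\tw)\le1-\kappa$. All heights of their words are at most $KR\sqrt{pT}$ in absolute value.
\end{lemma}

\begin{proof}
Put $T_0=R(\sigma|\theta|)^{-2/3}$. We distinguish two cases using an absolute constant $K_0$, which is chosen in the first case.

\emph{Case 1: $pT_0\ge K_0$.} Let $T$ be an even integer nearest to $T_0$. Split a word with law $\PP$ into halves $X,Y$, and let $X',Y'$ be their reversals. The four resulting words all have law $\PP$.

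Consider any sequence of parameters with $pT_0\to\infty$, so that $|\theta|T\tau\to1$. By Lemma \ref{lem:Q}, the four rescaled walks and $|\theta|\tw$ converge jointly in law. The limit of $|\theta|\tw$ is
\[ W=\int(L_{\mathsf x}-L_{\mathsf x'})(L_{\mathsf y}-L_{\mathsf y'})\,dx. \]
Here $\mathsf x$ and $\mathsf y$ are the two halves of $B$, and a prime denotes the path with the same endpoints and the increments in reverse order.

We claim that $W\notin2\pi\Z$ with positive probability. The function $U=L_{\mathsf x}-L_{\mathsf x'}$ is continuous and compactly supported. It is almost surely nonzero, since $\int xU(x)\,dx=2\int_0^{1/2}B-\frac12B_{1/2}$. Given $\mathsf x$, the quantity
\[ W=\int U(\mathsf y(s))\,ds-\int U(\mathsf y'(s))\,ds \]
is a continuous function of the path $\mathsf y$. It vanishes on the constant path. It is nonzero on a path that runs quickly to a point where $U\neq0$, stays there, and at the last moment runs to a very distant point. So it avoids $2\pi\Z$ on a nonempty open set of paths. Wiener measure has full support, and the claim follows.

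Choose $\kappa,K$ such that, with probability greater than $\kappa$, we have $\cos W<1-\kappa$ and all four limiting paths are smaller than $K$ in supremum norm. This is an open condition. Hence there is $K_0\ge2$ such that, whenever $pT_0\ge K_0$, the corresponding discrete event has probability at least $\kappa$. That event is invariant under the two reversals, and on it $X\neq X'$ and $Y\ne Y'$. So it is a disjoint union of squares.

\emph{Case 2: $pT_0<K_0$.} Then $|\theta|\ge\kappa n^{3/2}/\sigma\ge\kappa/M$. Put
\[ M_1=\lceil M\rceil,\qquad M_2=\lceil2M\rceil,\qquad s=M_2-M_1\ge1,\qquad T=M_2+1+2s. \]
The numbers $s$, $T$, $M$ and $1/p$ are all comparable, and $1/p\le T\le KR/n$. We use words with exactly two letters $\sN$, in positions $a<b$. Their heights are $O(R)$, and each has probability $p^2(1-p)^{T-2}\ge\kappa s^{-2}$.

Let $e=b-a-1$ and assume $e\ge M_1$. The first north step overlaps $\min\{a,M_1\}$ earlier east steps. The second overlaps $M_1$ of the $e$ east steps in between. It overlaps the $k$th east step before the first north step exactly when $e+k\le M_2$. Writing $z_+=\max\{z,0\}$, we get
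\[ \ov=\min\{a,M_1\}+M_1-(M_2-b+1)_++(M_2-e)_+. \]
Only the last term depends on both $a$ and $b$.

For $0\le i\le j<s$, take the four words with $a\in\{i,i+s\}$ and $b\in\{M_2+1+j,\,M_2+1+j+s\}$. Since $2s\le M_2$, they form a square in which $X$ consists of the first $2s$ letters. These squares are disjoint. The values of $e-M_2$ are $j-i$ (twice) and $j-i\pm s$, so $e\ge M_1$ and the twist is $\pm(s-j+i)$. Thus for $1\le k\le s$, exactly $k$ of the squares have twist $\pm k$.

Since $\kappa/s\le|\theta|\le\pi$,
\[ \sum_{k=1}^sk(1-\cos k\theta)=\sum_{l=1}^s\sum_{k=l}^s(1-\cos k\theta)\ge\kappa s^2. \]
This is clear for $s=1$. For $s\ge2$, apply $|\sin(N\theta/2)/\sin(\theta/2)|\le(1-\kappa)N$ to the inner sums of length $N\ge\max\{2,s/2\}$. So at least $\kappa s^2$ of the squares satisfy $\cos(\theta\tw)\le1-\kappa$, and we keep these.
\end{proof}

\subsection{Decay on the Torus}

For $\xi=(\theta,\phi)\in[-\pi,\pi]^2$, put $\Phi(\xi)=C_{r,n}(e^{i\theta},e^{i\phi})/\Cat_{r,n}$ and $\|\xi\|=\max\{|\theta|,|\phi|\}$.

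\begin{proposition}\label{prop:fourier}
For all $r$, $n$ and $\xi$,
\[ |\Phi(\xi)|\le K\exp\big(-\kappa\min\{(\sigma\|\xi\|)^{1/6},\,n^{1/4}\}\big). \]
\end{proposition}

\begin{proof}
By Theorem \ref{thm:sym} we may assume $|\theta|=\|\xi\|$. We may also assume that $J(\theta)$ is large. Take $T$ and the squares from Lemma \ref{lem:squares}, and let $H=KR\sqrt{pT}\ge R$ bound their heights. Cut $J=\lfloor R/(2T)\rfloor\ge\kappa J(\theta)$ consecutive blocks of length $T$ from the beginning of a uniform balanced word. Let $z_j$ be the starting height of block $j$. Call a block \emph{good} if it belongs to one of our squares.

\emph{Step 1: many good blocks lie at separated heights.} By $(*)$ we may bound the probabilities of bad events under $\PP$, where the blocks are independent. With probability $1-Ke^{-\kappa J}$, at least $\kappa J$ blocks are good.

By \eqref{eq:bin}, $z_{j+k}-z_j$ lies in any given interval of length $8H$ with probability at most $K/\sqrt k$. So from any starting point, the expected number of visits of $(z_j)$ to such an interval is at most $K\sqrt J$. By Markov's inequality and the strong Markov property, the probability of more than $Kl\sqrt J$ visits is at most $2^{-l}$. Therefore, with probability $1-Ke^{-\kappa J^{1/4}}$, for every $j$ there are at most $J^{3/4}$ indices $k\ge j$ with $|z_k-z_j|\le4H$.

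When both events occur, a greedy choice from left to right gives at least $\kappa J^{1/4}$ good blocks whose starting heights differ pairwise by more than $4H$. Discard the lowest one, and call the others \emph{selected}.

\emph{Step 2: factorization.} Replacing a good block by another member of its square changes neither the heights $z_j$ nor the set of good blocks, and so it does not change the selection. We may therefore condition on the unselected part of the word and on the squares that contain the selected blocks. The selected blocks are then independent, and each is uniform in its square.

The minimum height is not attained in a selected block, because the discarded block starts lower. Steps in different selected blocks do not overlap. By \eqref{eq:area} and the formula $\dinv=\ov-\#\{k\mid h_k<0\}$, the phase $\theta\dinv+\phi\area$ is a constant plus one term for each selected block $XY$. That term has the form
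\[ F_1(X)+F_2(Y)+\theta\ov(XY), \]
since the heights inside $Y$ do not depend on the choice of $X$.

The conditional expectation of $e^{i(\theta\dinv+\phi\area)}$ is thus, up to a unit factor, a product over the selected blocks. Each factor is the average of four unit complex numbers $\zeta_{11},\zeta_{12},\zeta_{21},\zeta_{22}$ with
\[ \frac{\zeta_{11}\zeta_{22}}{\zeta_{12}\zeta_{21}}=e^{\pm i\theta\tw}. \]
If the average had modulus close to $1$, the four numbers would be close together and this ratio would be close to $1$. So each factor has modulus at most $1-\kappa$. Hence $|\Phi(\xi)|\le Ke^{-\kappa J^{1/4}}$.
\end{proof}

\subsection{The Uniform Limit}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider a sequence of pairs $(r,n)$ with $n\to\infty$. By Proposition \ref{prop:weak}, $\Phi(\xi/\sigma)$ converges to the characteristic function $\Phi_\infty(\xi)$ of $(\frac12Q(\mathbf e),\int\mathbf e)$. By Proposition \ref{prop:fourier}, $|\Phi_\infty(\xi)|\le K\exp(-\kappa\|\xi\|^{1/6})$. So this vector has a smooth density $g_\infty$ that vanishes at infinity. We claim that
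\begin{equation}\label{eq:llt}
\sup_{u\in\Z^2}\big|\sigma^2\bar c(u)-g_\infty(u/\sigma)\big|\longrightarrow0.
\end{equation}

Put $S=\lceil M/n^{11}\rceil$, and let $\omega$ be the law of the difference of two independent uniform points of $\{1,\dots,S\}^2$. Its Fourier transform satisfies $0\le\hat\omega\le1$ and $\int_{[-\pi,\pi]^2}\hat\omega=4\pi^2S^{-2}$. We will use $M^2n^3\le\sigma^2\le2M^2n^3$.

If $S=1$, then $\bar c*\omega=\bar c$. Otherwise $M>n^{11}$ and $S\le2M/n^{11}$, so Proposition \ref{prop:lip} gives
\[ \sigma^2\sup|\bar c-\bar c*\omega|\le KM^2n^3\cdot n^7M^{-3}\cdot S\le K/n. \]
It therefore suffices to prove \eqref{eq:llt} for $\bar c*\omega$. By Fourier inversion,
\[ \sigma^2(\bar c*\omega)(u)=\frac1{4\pi^2}\int_{\|\xi\|\le\pi\sigma}\Phi(\xi/\sigma)\,\hat\omega(\xi/\sigma)\,e^{-i\xi\cdot u/\sigma}\,d\xi. \]
Since $S/\sigma\to0$, the product $\Phi(\xi/\sigma)\hat\omega(\xi/\sigma)$ converges to $\Phi_\infty(\xi)$. On the region $\|\xi\|\le n^{3/2}$ it is dominated by $K\exp(-\kappa\|\xi\|^{1/6})$, so there the convergence holds in $L^1$. The remaining region contributes at most
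\[ Ke^{-\kappa n^{1/4}}\sigma^2S^{-2}\le Kn^{25}e^{-\kappa n^{1/4}}\longrightarrow0. \]
This proves \eqref{eq:llt}.

For fixed $n$ we have $\sigma\sim Mn^{3/2}$ as $r\to\infty$. So Theorem \ref{thm:fixed} and \eqref{eq:cat} give
\begin{equation}\label{eq:fixedllt}
\sup_{u\in\Z^2}\big|\sigma^2\bar c(u)-g_n(u/\sigma)\big|\longrightarrow0\qquad(r\to\infty).
\end{equation}
For each $n$, choose $r$ so large that this supremum is below $1/n$ and $g_n$ varies by less than $1/n$ on every square of side $1/\sigma$. Applying \eqref{eq:llt} to these pairs shows that $g_n\to g_\infty$ uniformly.

Finally, any sequence of pairs with $r\to\infty$ has a subsequence on which $n$ is constant or $n\to\infty$. The first assertion of the theorem holds along it, by \eqref{eq:fixedllt} in the first case, and by \eqref{eq:llt} together with $g_n\to g_\infty$ in the second.
\end{proof}

Corollary \ref{cor:classical} is the case $r=n+1$ of \eqref{eq:llt}, where $\sigma^2\sim2n^3$ and $\Cat_{r,n}\sim4^n/\sqrt{\pi n^3}$.

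\section{Connection to Hilbert Schemes}\label{sec:hilb}

Cavey \cite[Theorem 1.3]{C} identified $\mu_n$ with the Duistermaat--Heckman measure of the punctual Hilbert scheme of $n$ points at the origin of $\mathbb C^2$. This is an irreducible projective variety, equipped with a torus action and an equivariant ample line bundle. Okounkov \cite{O} proved that the Duistermaat--Heckman measure of any such variety has a log-concave density. Theorem \ref{thm:main} transfers this property to the Brownian excursion.

\begin{corollary}
The joint density $g_\infty$ of $\frac12\int(L^x)^2\,dx$ and $\int\mathbf e$ is log-concave, and $g_\infty(x,y)=g_\infty(y,x)$.
\end{corollary}

\begin{proof}
For $n\ge5$, the continuous function $g_n$ is log-concave by the results just quoted. It is symmetric by Theorems \ref{thm:sym} and \ref{thm:fixed}. Both properties pass to the uniform limit.
\end{proof}

\end{document}
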